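\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sr}{S_{\mathrm{rad}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Symmetry Threshold for Stein--Weiss Extremals]
{The Exact Symmetry Threshold for Extremals of the Stein--Weiss Inequality in High Dimensions}
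\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De N\'apoli, Drelichman and Salort proved that the $L^2\to L^r$ Stein--Weiss inequality has maximizers in a range where rearrangement does not apply. For every $\sigma<1/2$, all large dimensions $n$ and all orders $0<s\le\sigma n$, we determine exactly when these maximizers are radial. There is a single threshold, it is the point at which the radial ground states lose linear stability, and we compute it to second order. The proof also gives an explicit symmetry condition valid in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

For $0<s<n$, let $I_s=(-\Delta)^{-s/2}$ be the Riesz potential in $\R^n$, that is, convolution with $c(n,s)|x|^{s-n}$. For square integrable data, the Stein--Weiss inequality reads as follows.

\begin{theorem}\cite{SW}
Assume that $n\ge2$, $0<s<n$, $2<r<\infty$ and
\begin{equation}\label{adm}
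-\frac nr<\gamma\le\alpha<\frac n2,\qquad \frac1r=\frac12+\frac{\alpha-\gamma-s}{n}.
\end{equation}
Then
\begin{equation}\label{S}
S=\sup_{f\ne0}\frac{\||x|^\gamma I_sf\|_{L^r}}{\||x|^\alpha f\|_{L^2}}<\infty .
\end{equation}
\end{theorem}

These hypotheses are in force throughout the paper. We think of $n,s,\alpha$ as given, so that $r$ is an increasing function of $\gamma\in(\alpha-s,\alpha]$.

When $\gamma\le0\le\alpha$, E.~Lieb \cite{Lieb} obtained radial maximizers by rearrangement. For $\gamma>0$ one of the weights has the wrong monotonicity, and P.~De N\'apoli, I.~Drelichman and A.~Salort used a refined inequality instead.

\begin{theorem}\cite[Theorem 5.1]{DDS}\label{DDS}
If $s<n/2$, $\alpha>0$ and $\gamma<\alpha$, then $S$ is attained.
\end{theorem}

L.~Chen, G.~Lu and C.~Tao \cite{CLT} later studied existence for general Lebesgue exponents. Such compactness arguments do not tell whether the new maximizers are radial.

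\medskip

The main purpose of this article is to decide this question in high dimensions. Let $\Sr$ be the supremum in \eqref{S} over radial functions. We call a radial function attaining $\Sr$ a \emph{radial ground state}. It is \emph{stable} if the second variation of the quotient at it is nonpositive in all directions, radial or not. Stability is clearly necessary for $S=\Sr$.

Fix $\sigma<1/2$, and let $n\ge n_0(\sigma)$, $s\le\sigma n$ and $0<\alpha<s$. In Theorem \ref{main} we prove that there is $\gamma^*\in(0,\alpha)$ such that, for $\gamma<\alpha$,
\begin{align*}
\text{every maximizer is radial}&\iff\gamma\le\gamma^*\\
&\iff\text{a radial ground state is stable}.
\end{align*}
Moreover, with an explicit $\kappa$, which tends to $1$ as $s/n\to0$,
\begin{equation}\label{loc}
\alpha-\gamma^*=\frac{4s\,\alpha(s-\alpha)}{n^2+4\alpha(s-\alpha)+(\kappa+o(1))\,n}.
\end{equation}

On the way we show, in every dimension, that the maximizers are radial whenever
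\begin{equation}\label{suff}
\alpha-\gamma\ge\frac{4s\,\alpha(s-\alpha)}{n^2+4\alpha(s-\alpha)},
\end{equation}
except in the unweighted case and its Kelvin transform (Theorem \ref{sym}). This covers all $\gamma<\alpha$ when $\alpha\notin(0,s)$. So, for $n\ge n_0(\sigma)$ and $s\le\sigma n$, the symmetry question is settled for all the weights of Theorem \ref{DDS}. By \eqref{loc}, the true threshold lies strictly beyond the explicit curve \eqref{suff}. We do not obtain the exact threshold in low dimensions or for larger $s$, and we only consider data in $L^2$.

\medskip

The model for our result is the first order Caffarelli--Kohn--Nirenberg inequality. There, F.~Catrina and Z.-Q.~Wang \cite{CW} discovered symmetry breaking, V.~Felli and M.~Schneider \cite{FS} computed the curve of linear instability, and J.~Dolbeault, M.~Esteban and M.~Loss \cite{DEL} proved that this curve is the threshold. Second order inequalities are treated in \cite{CM,DT,X}, and weighted Gagliardo seminorms in \cite{ADG}. The argument of \cite{DEL} depends on the locality of the equation and on explicit radial solutions, and neither is available here.

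Our starting point is an identity of Kazdan--Warner type \cite{KW}. We combine it with the axial monotonicity given by polarization \cite{BT}, and with a factorization of $I_s$ that goes back to B.~Rubin's ball fractional integrals \cite{Ru}. In high dimensions, we read the Stein--Weiss inequality as a hypercontractive estimate for a Markov operator attached to each maximizer. This gives bounds that are uniform in $n$ and $s$. The limits are then identified through theorems of E.~Nelson, L.~Gross and E.~Carlen \cite{Ne,Gr,Ca}.

\medskip

Section 2 moves the problem to a cylinder and collects basic properties of extremals. Section 3 proves the symmetry condition \eqref{suff}. Section 4 contains the compactness results as $n\to\infty$, and Section 5 the main theorem.

\section{The Riesz Potential on the Cylinder}

We use the abbreviations
\begin{gather*}
m=r-1,\quad \eps=r-2,\quad a=\tfrac nr,\quad \delta=\alpha-\gamma,\quad \tau=s-\delta=\tfrac n2-a,\\
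\Pi=\alpha(s-\alpha),\quad \mu_1=\tfrac n2-s+\alpha,\quad \mu_2=\tfrac n2-\alpha,\quad \mu=\min(\mu_1,\mu_2)>0 .
\end{gather*}
We give $\R\times\Sp$ the measure $dt\,d\omega$, where $d\omega$ has total mass one. Put
$$\phi(t,\omega)=e^{(n/2+\alpha)t}f(e^t\omega),\qquad K\phi(t,\omega)=e^{\mu_1t}I_sf(e^t\omega).$$
Up to constant factors, the quotient in \eqref{S} is $\|K\phi\|_r/\|\phi\|_2$, and the kernel of $K$ is
\begin{equation}\label{kernel}
e^{(\mu_1-\mu_2)(t-t')/2}\big(\cosh(t-t')-\omega\cdot\omega'\big)^{-(n-s)/2}.
\end{equation}

Let $\cN$ be multiplication by $\ell$ on spherical harmonics of degree $\ell$, let $P_w=e^{-w\cN}$ be the Poisson semigroup, and let $Z=\cN-\partial_t$. Thus $e^{-wZ}h(t,\cdot)=P_wh(t+w,\cdot)$. For a spherical harmonic $Y$ of degree $\ell$ and $0<\operatorname{Re}\beta<n-s$ one has the classical formula
$$I_s(|x|^{-\beta-s}Y)=2^{-s}\frac{\Gamma(\frac{\ell+\beta}2)\Gamma(\frac{\ell+n-s-\beta}2)}{\Gamma(\frac{\ell+\beta+s}2)\Gamma(\frac{\ell+n-\beta}2)}\,|x|^{-\beta}Y .$$
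Taking $\beta=\mu_1-i\xi$ and multiplying $K$ by a constant, we get
$$M:=KK^*=F(Z)F(Z^*),\qquad F(\zeta)=c\prod_{i=1,2}\frac{\Gamma(\frac{\zeta+\mu_i}2)}{\Gamma(\frac{\zeta+\mu_i+s}2)},\qquad F(0)=1 .$$
By the beta integral, $F$ is the Laplace transform of a probability density on $(0,\infty)$. On degree $\ell$, $M$ acts as convolution in $t$ with a kernel $M_\ell$ of symbol $|F(\ell+i\xi)|^2$. We have $0<M_{\ell+1}\le M_\ell$, $\int M_0=1$, and $\int M_\ell\, e^{\beta|t|}<\infty$ for $\beta<\mu+\ell$.

From now on $S$ and $\Sr$ denote the norms of this operator $K$. Since its kernel is positive, maximizers have constant phase. After normalizing a maximizer $\phi$, the function $u=K\phi>0$ satisfies
\begin{equation}\label{EL}
g:=u^m,\qquad \phi=K^*g,\qquad u=Mg,\qquad S=\|u\|_r^{-\eps/2},
\end{equation}
and $g$ maximizes $\la g,Mg\ra/\|g\|_{r'}^2$. We call such a $u$ an \emph{extremal}. The same holds for radial ground states, with $\Sr$ in place of $S$, and we use that name for $u$ too. Decomposing the second variation in spherical harmonics, we see that a radial ground state is stable if and only if
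$$\Lambda:=m\,\|u^{\eps/2}M_1u^{\eps/2}\|_{L^2(\R)\to L^2(\R)}\le1 .$$

We call a function \emph{zonal} if it depends only on $(t,\omega_1)$. A bar denotes the mean over the sphere.

\begin{lemma}\label{basic}
$\Sr$ is attained, and $S$ is attained if $\delta>0$. Let $u$ be an extremal or a radial ground state. Then $u$ is continuous, $u,g\in H^1$, $e^{|t|}(g-\bar g)\in L^2$, and
$$ce^{-n|t|}\le u\le C_\beta e^{-\beta|t|}\qquad(\beta<\mu).$$
After a rotation, $u$ is zonal and nondecreasing in $\omega_1$.
\end{lemma}

\begin{proof}
\emph{Existence.} By Stirling's formula, $K$ maps $L^2$ into $H^s$. The Sobolev inequality on the slabs $\Sigma_j=[j,j+1]\times\Sp$ gives
$$\|u\|_r^r\le C\|u\|_{H^s}^2\sup_j\|u\|_{L^r(\Sigma_j)}^{r-2}.$$
The embedding into $L^r(\Sigma_0)$ is compact if $\delta>0$, and is always compact on radial functions. So a translated maximizing sequence of unit vectors satisfies $\phi_j\rightharpoonup\phi\ne0$ and $K\phi_j\to K\phi$ a.e. As in \cite{DDS}, the Brezis--Lieb lemma yields $1\le\|\phi\|_2^r+(1-\|\phi\|_2^2)^{r/2}$. Hence $\|\phi\|_2=1$, and $\phi$ is a maximizer.

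\emph{Regularity.} We use the Brezis--Kato argument. By \eqref{kernel}, $M$ maps $L^q$ to $L^{\tilde q}$ if $1<q\le\tilde q<\infty$ and $\frac1q-\frac1{\tilde q}\le\frac{2s}n$. Let $V=u^\eps1_{\{u>B\}}$ and $q\ge r$. Since $\frac\eps r\le\frac{2s}n$, the operator $MV$ is a contraction on $L^r$ and on $L^q$ for large $B$. From $u-MVu=M(g1_{\{u\le B\}})$ we get $u\in L^q$. Taking $q$ large, we see that $u=Mg$ is continuous and vanishes at infinity. Also $u\in L^{r'}$, so $u\in L^2$. The map $u\mapsto u^m$ preserves $H^\theta\cap L^\infty$ for $0\le\theta\le1$, and $M$ gains $2s$ derivatives. Thus $u,g\in H^1$.

\emph{Decay.} The lower bound follows from \eqref{kernel}. Let $W(t)=m\sup_\omega u^\eps$, which vanishes at infinity. The functions $p_0=\sup_\omega u$ and $p_1=\|u-\bar u\|_{L^2(d\omega)}$ satisfy $p_\ell\le M_\ell*(Wp_\ell)$. Multiply by $e^{\beta\min(|t|,B)}$, where $\beta<\mu+\ell$, and take the norm in $L^\infty$, respectively $L^2$. Absorbing the region where $W$ is small and letting $B\to\infty$ gives both decay statements.

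\emph{Monotonicity.} Let $\varrho$ be the reflection in a hyperplane $e^\perp$, and write $h^\circ=h-h\circ\varrho$ on $\{\omega\cdot e>0\}$. The contribution of the odd parts to $\la g,K\phi\ra$ is the integral of $g^\circ\otimes\phi^\circ$ against a strictly positive kernel. Polarization preserves norms and even parts, and replaces $g^\circ,\phi^\circ$ by their absolute values. So $g^\circ\otimes\phi^\circ\ge0$. As $\phi^\circ=0$ implies $u^\circ=0$, the function $u^\circ$ does not change sign. Its sign is that of $e\cdot\int u^r\omega\,dt\,d\omega$. Since $e$ is arbitrary, $u$ is a nondecreasing function of the component of $\omega$ along this vector, and is radial if the vector vanishes.
\end{proof}

Extremals will always be rotated in this way. Multiplication by $\omega_1$ splits as $\cD+\cD^*$, where $\cD$ lowers the degree by one. If $Y$ is a solid harmonic of degree $\ell\ge1$, then $\cD Y=\partial_1Y/(2\ell+n-2)$. Consequently
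\begin{equation}\label{comm}
\cD P_w=e^{-w}P_w\cD,\qquad \nabla\omega_1\cdot\nabla=(\cN+n-1)\cD-\cD^*\cN .
\end{equation}

\begin{lemma}\label{newton}
Let $h$ be a continuous function of $\omega_1$, and let $\rho=e^{-w}<1$. Then
$$P_w\cD h(\omega)=\int_{\Sp}\frac{\eta_1-\rho\omega_1}{|\eta-\rho\omega|^n}\,\big(h(\eta_1)-h(\rho\omega_1)\big)\,d\eta .$$
In particular, $P_w\cD h>0$ if $h$ is nondecreasing and not constant.
\end{lemma}

\begin{proof}
Inside the unit ball, the Newtonian potential of the surface density $Y$ is $Y/(2\ell+n-2)$ for $\ell\ge1$, and is constant for $\ell=0$. So $P_w\cD h(\omega)$ is the derivative $\partial_1$ of the potential of $h$ at $\rho\omega$, and any constant may be subtracted from $h$.
\end{proof}

\section{A Symmetry Condition in Every Dimension}

Let $X=\zeta+\frac n2$, and define
\begin{gather*}
\Omega=(\zeta+\mu_1+s)(\zeta+\mu_2+s)=X^2+sX+\Pi,\\
R=\frac{F(\zeta+2)}{F(\zeta)}=\frac{X^2-sX+\Pi}{\Omega},\qquad Q=\zeta+a-R\,(\zeta+n-a).
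\end{gather*}
Then
\begin{equation}\label{alg}
1-R=\frac{2sX}\Omega,\qquad Q=\delta(1+R)-\frac{2s\Pi}\Omega .
\end{equation}
We turn these functions into operators by setting $\zeta=Z$. Given a non-radial extremal $u$ and a multiplier $h=h(Z,\cN)$ of order at most one, we put
$$\cA[h]=\la e^{-t}\cD g,\,hu\ra,\qquad J=\int_\R e^{-t}\int_{\Sp}\omega_1u^r\,d\omega\,dt .$$
Note that $e^{-t}\cD g\in L^2$ by Lemma \ref{basic}.

\begin{lemma}\label{ident}
We have $J=\cA[1+R]>0$, $\cA[1/\Omega]>0$, and
$$\cA[(1-R)\cN]=\frac{n-1}r\,\cA[mR-1],\qquad \cA[Q]=0 .$$
\end{lemma}

\begin{proof}
By \eqref{comm}, the operator $e^{-t}\cD$ commutes with $e^{-wZ}$, and $e^{-t}\cD e^{-wZ^*}=e^{-w(Z^*+2)}e^{-t}\cD$. Hence $e^{-t}\cD u=F(Z)F(Z^*+2)e^{-t}\cD g$, and
\begin{equation}\label{swap}
\la e^{-t}\cD u,\,hg\ra=\cA[Rh].
\end{equation}
This gives $J=\cA[1+R]$, and $J>0$ by monotonicity. Since $1/\Omega$ is the Laplace transform of a positive function, Lemma \ref{newton} gives $\cA[1/\Omega]>0$.

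Let $(\cdot,\cdot)$ be the scalar product on the sphere, and let $p(t)=\frac1r(\omega_1,u^r)-(\cD u,g)$. We have
$$(g,\nabla\omega_1\cdot\nabla u)=\tfrac{n-1}r(\omega_1,u^r),\qquad (g,\omega_1\partial_tu)=\tfrac1r\partial_t(\omega_1,u^r).$$
By \eqref{comm}, these identities say that
$$(\cD u,\cN g)-(\cD g,\cN u)=(n-1)p,\qquad (\cD g,\partial_tu)-(\cD u,\partial_tg)=p' .$$
We integrate them against $e^{-t}$, using $\int e^{-t}p'=\int e^{-t}p=-\frac1r\cA[mR-1]$. The first one gives the first claim. Their sum gives $\cA[(1-R)Z]=a\cA[mR-1]$, which is the second.
\end{proof}

\begin{theorem}\label{sym}
Assume \eqref{suff}, and exclude the two cases $\alpha=\gamma\in\{0,s\}$. Then $S$ is attained and every maximizer is radial.
\end{theorem}

\begin{proof}
Condition \eqref{suff} means that $n^2\delta\ge4\Pi\tau$. Suppose that $u$ is a non-radial extremal. By \eqref{alg} and Lemma \ref{ident},
\begin{equation}\label{poh}
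\delta J=2s\Pi\,\cA[1/\Omega].
\end{equation}
This is impossible if $\Pi\le0$, apart from the excluded cases. So let $\Pi>0$.

For $v>0$, the function $G_v(z)=\frac\eps rz^r-vz^m+v^mz$ is strictly increasing on $(0,\infty)$, because
$$G_v'(z)=z^m\big((v/z)^m-1-m(v/z-1)\big).$$
Fix $w>0$. For each $(t,\omega)$ we take $v=u(t+w,\omega)$ and apply Lemma \ref{newton} to $G_v(u(t,\cdot))$ at the point $\omega$. Using \eqref{swap}, we obtain
\begin{equation}\label{Dw}
D_w:=\frac\eps rJ-\cA[(1-R)e^{-wZ}]=\iint e^{-t}\,P_w\cD\big[G_v(u(t,\cdot))\big](\omega)\,d\omega\,dt>0 .
\end{equation}
Since $\eps/r=2\tau/n$, \eqref{alg} and \eqref{poh} give
\begin{equation}\label{avg}
\frac n2\int_0^\infty e^{-nw/2}D_w\,dw=\frac\eps rJ-sn\,\cA[1/\Omega]=\frac\eps rJ\Big(1-\frac{n^2\delta}{4\Pi\tau}\Big).
\end{equation}
Hence $n^2\delta<4\Pi\tau$, a contradiction.

For $\delta>0$, existence is in Lemma \ref{basic}. If $\delta=0$, then $\Pi\le0$, and what we have proved applies to the same $K$ with any exponent $q\in(2,r)$. By H\"older's inequality,
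$$S(r)\le\liminf_{q\uparrow r}S(q)=\liminf_{q\uparrow r}\Sr(q)\le\Sr(r),$$
and $\Sr(r)$ is attained.
\end{proof}

For $\delta>0$ we measure the failure of \eqref{suff} by
$$\vartheta=\frac{\Pi\tau}\delta-\frac{n^2}4=\frac{s\Pi}\delta-\Pi-\frac{n^2}4 .$$
Thus \eqref{suff} holds exactly when $\vartheta\le0$. We need a quantitative form of the last proof.

\begin{lemma}\label{order}
If $u$ is a non-radial extremal and $\delta>0$, then
$$J\le C\,\frac{\sqrt\vartheta}{n}\int e^{-t}u^r,$$
where $C$ depends only on an upper bound for $r$.
\end{lemma}

\begin{proof}
By \eqref{avg}, there is $w\in[\frac1n,\frac2n]$ with $D_w\le C\eps J\vartheta/n^2$. From $z^\eps\ge1+\eps\log z$ we get
$$z^m-1-m(z-1)\ge\eps(z\log z-z+1)\ge c\eps\min(1,\log^2z).$$
Integrating, we find for $z'<z$, uniformly in $v$,
$$G_v(z)-G_v(z')\ge c\eps z^r\min\big(1,\log(z/z')\big)^3\ge c\eps\,\frac{(z^r-z'^r)^3}{z^{2r}} .$$
Let $\rho=e^{-w}$, $z=u(t,\eta_1)$, $z'=u(t,\rho\omega_1)$ and $\Xi=|\eta_1-\rho\omega_1|\,|\eta-\rho\omega|^{-n}$. By Lemma \ref{newton}, $J=\iiint e^{-t}\,\Xi\,|z^r-z'^r|$. So \eqref{Dw} and H\"older's inequality give
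$$J^3\le C\eps^{-1}D_w\Big(\iiint e^{-t}\,\Xi\,(z^r+z'^r)\,d\eta\,d\omega\,dt\Big)^2 .$$
Under the Poisson kernel $(1-\rho^2)|\eta-\rho\omega|^{-n}d\eta$, the variable $\eta_1$ has mean $\rho\omega_1$ and variance $(1-\rho^2)/n$. Hence $\int\Xi\,d\eta\le C$. Since $|\eta_1-\rho\omega_1|\le|\omega_1-\rho\eta_1|+2(1-\rho)$, also $\int\Xi\,d\omega\le C$. Finally, $z'^r\le u^r(t,\omega_1)+u^r(t,-\omega_1)$ by monotonicity. So the last triple integral is at most $C\int e^{-t}u^r$.
\end{proof}

\section{Compactness in High Dimensions}

In this section we fix $\sigma<1/2$ and consider a sequence of parameters with
\begin{equation}\label{seq}
n\to\infty,\qquad s\le\sigma n,\qquad 0<\alpha<s,\qquad\delta>0,\qquad\vartheta>0 .
\end{equation}
We omit the index and pass to subsequences freely. Constants do not depend on the index. Since $\delta<\tau/4$, we have $\eps\asymp s/n$ and $\mu_i\asymp n$. We may assume that $m\to m_\infty\in[1,\infty)$, and we put $r_\infty=m_\infty+1$.

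\subsection*{The symbol}
The symbol of $M$ is $e^{-E}$ where, by Malmst\'en's formula,
$$E(\ell,\xi)=2\int_0^\infty(1-e^{-\ell w}\cos\xi w)\,\nu(w)\,dw,\qquad
\nu=\frac{(e^{-\mu_1w}+e^{-\mu_2w})(1-e^{-sw})}{w(1-e^{-2w})}.$$
Here $se^{-nw}\le w\nu\le se^{-cnw}$. It follows that $E\asymp s\log(1+\ell/n+\xi^2/n^2)$ and that, for bounded real $j$,
\begin{equation}\label{shift}
\begin{gathered}
|E(\ell+1,\xi)-E(\ell,\xi)|+|E(\ell,\xi\pm i)-E(\ell,\xi)|\le C\eps,\\
\operatorname{Re}E(\ell,\xi+ij)\ge E(\ell,\xi)-Cj^2\eps/n .
\end{gathered}
\end{equation}
We put
\begin{equation}\label{L}
\nu_2=\int_0^\infty w^2\nu\,dw=\frac{1+o(1)}2\sum_{i}\frac s{\mu_i(\mu_i+s)},\qquad L^2=\frac{\log m}{\nu_2}\asymp n .
\end{equation}
From now on we use the variables $x=Lt$, $y=\sqrt n\,\omega_1$, $k=\xi/L$, and the measure $dx\,d\omega$. This multiplies $S$ and $\Sr$ by the same factor, and \eqref{EL} remains true. Writing $M=m^{-H}$, we have
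\begin{equation}\label{H}
c\min(n,\ell+k^2)\le H\le C(\ell+k^2),\qquad H\to\lambda\ell+k^2
\end{equation}
locally uniformly, for some $\lambda>0$.

A direct computation gives
\begin{equation}\label{alg2}
\begin{aligned}
\Omega Q&=2\delta(\zeta^2+n\zeta-\vartheta),\\
a\,\Omega\,(mR-1)&=2\tau\zeta^2+n(\tau-\delta)\zeta+2\delta\vartheta .
\end{aligned}
\end{equation}
If $\vartheta=O(n)$, then $mR(0)=1+o(\eps)$. As $E(2,0)=-2\log R(0)$, we conclude that $\lambda=1$ in this case.

Finally, the product formula for the gamma function gives
$$\xi\partial_\xi E=\sum_{i}\sum_{j\ge0}\int_{\ell+\mu_i+2j}^{\ell+\mu_i+2j+s}\frac{4\xi^2z\,dz}{(z^2+\xi^2)^2}\asymp\frac{s\,\xi^2}{(n+\ell)^2+\xi^2}.$$
Hence
\begin{equation}\label{dil}
k\partial_kH\ge0,\qquad\text{and}\qquad k\partial_kH\ge c\min(n,k^2)\quad\text{if }\ell\le n .
\end{equation}

The density of $y$ converges to the standard Gaussian one. The normalized zonal harmonics $Y_\ell(y)$ converge to the Hermite polynomials, and $Y_1=y$. Also $\sqrt n\,\cD Y_{\ell+1}=c_\ell Y_\ell$, where
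$$c_\ell^2=\frac{n(\ell+1)(\ell+n-2)}{(2\ell+n)(2\ell+n-2)}\le C\min(n,\ell+1).$$
So, in the limit, $\cN$ becomes $-\partial_y^2+y\partial_y$ and $\sqrt n\,\cD$ becomes $\partial_y$. For zonal functions, $f\to f_\infty$ will mean local convergence in measure in the $(x,y)$ plane.

\subsection*{The Markov operator}
To an extremal or a radial ground state $u$ we attach
$$\pi=\frac{u^r\,dx\,d\omega}{\int u^r},\qquad \T f=\frac{M(gf)}{u},\qquad |f|_q=\|f\|_{L^q(\pi)} .$$
Then $\T$ is a Markov operator, self-adjoint and nonnegative on $L^2(\pi)$. If $u$ is an extremal, the Stein--Weiss inequality says that $|\T f|_r\le|f|_{r'}$. Expanding $\pi(f\,\T f)\le|f|_{r'}^2$ around $f=1$, we get
\begin{equation}\label{gap}
\frac\eps m\Var_\pi f\le\pi\big(f\,(1-\T)f\big).
\end{equation}
If $u$ is a radial ground state, both facts hold for radial $f$, and $|\T f|_r\le(S/\Sr)^2|f|_{r'}$ for all $f$.

\begin{lemma}\label{rev}
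Assume that $|\T f|_r\le e^{C\eps}|f|_{r'}$ for all $f$. Let $q\ge2$, let $j$ be fixed, and suppose that $0\le f\le m^j\T f+\eps f_1$. Then
$$|f|_q\le C_q(|f|_2+|f_1|_q).$$
If $j=1$, $f_1=0$ and $|f|_2<\infty$, then $|f|_q\le Cq|f|_2$ and $\pi(f\ge\frac12|f|_2)\ge c$. The lemma also holds within the class of radial functions.
\end{lemma}

\begin{proof}
By Jensen's inequality, $|\T f|_{mp}\le e^{C\eps/p}|f|_p$ for $p\ge r'$. Let $N$ be the least integer with $2m^N\ge q$. Then $|\T^Nf|_q\le C|f|_2$ and $\eps N\le C\log q$. The bounds on $|f|_q$ follow by iterating the hypothesis $N$ times. The last claim follows from the Paley--Zygmund inequality.
\end{proof}

Suppose that $\tilde u=M\tilde u^m$ is another positive solution. Then $\tilde u/u=\T((\tilde u/u)^m)$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\log_+(u/\tilde u)\le m\,\T\log_+(u/\tilde u).
\end{equation}

We shall use the following results of Nelson \cite{Ne} and Gross \cite{Gr}. Let $\cO$ be the Ornstein--Uhlenbeck operator, with spectrum $\{0,1,2,\dots\}$, of a Gaussian probability measure. Then for $f\ge0$
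\begin{equation}\label{NG}
\|(p-1)^{-\cO}f\|_p\le\|f\|_{p'}\quad(p>2),\qquad \int f^2\log\frac f{\|f\|_2}\le\la f,\cO f\ra .
\end{equation}
By Carlen \cite{Ca}, equality holds for $f\ne0$ only if $\log f$ is affine.

Let
$$U_m(x)=m^{1/(2\eps)}\exp\Big(-\frac{\eps x^2}{4m\log m}\Big),$$
so that $m^{\partial_x^2}U_m^m=U_m$. Let $U=\lim U_m$. If $m_\infty=1$, then $U=e^{1/2-x^2/4}$.

\begin{proposition}\label{comp}
Let $u$ be a radial ground state or a non-radial extremal, and in the second case assume that $\vartheta=O(n)$. Translate $u$ so that $\pi(x)=0$. Then $\pi$ is tight in $(x,y)$, and
\begin{equation}\label{mom}
c\le\|u\|_r\le C,\qquad \pi(x^2+u^c+u^{-1})\le C,\qquad \pi(e^{j|t|})\le C_j
\end{equation}
for each $j$ and all large $n$. Moreover,
$$u\to U(x)\,e^{by-r_\infty b^2/2}$$
for some $b\ge0$, with $b=0$ in the radial case.
\end{proposition}

\begin{proof}
{\bf Step 1: upper bound for the norm.} By \eqref{H} and dominated convergence, $\|MU_m^m-U_m\|_2=o(\eps)$. Testing with $U_m^m$ gives $\Sr^2\ge(1+o(\eps))\|U_m\|_r^{-\eps}$. So, by \eqref{EL},
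\begin{equation}\label{upper}
\limsup\|u\|_r\le\|U\|_{r_\infty}.
\end{equation}

{\bf Step 2: tightness.} Let $f=e^{jt}$. Then $\int u^rf^2=\la fg,(fMf^{-1})fg\ra$. By \eqref{shift}, this gives $\pi(f^2)\le e^{Cj^2\eps/n}\pi(f\,\T f)$. Now \eqref{gap} yields
$$\Var_\pi e^{jt}\le\frac{Cj^2}n\,\pi(e^{2jt}).$$
Letting $j\to0$, we get $\pi(x^2)\le C$, so $t\to0$ in probability. For fixed $j$, the same bound then shows that $\pi(e^{2jt})\to1$.

In the non-radial case, Lemma \ref{order} gives $\pi(e^{-t}y)\le C$. Since $u$ is nondecreasing in $y$, also $\pi(e^{-t}y_-)\le C$. Hence $y$ is bounded in probability.

{\bf Step 3: frequency bounds.} Let $v=M^{1/2}g$, so that $\|v\|_2^2=\int u^r$. Let a dot denote the rotation field $\omega_2\partial_1-\omega_1\partial_2$, and put $f=\dot u/u$. Then $f=m\T f$ and $\omega_2f\ge0$, and
$$\pi(e^{-t}\sqrt n\,\omega_2f)=\tfrac1r\pi(e^{-t}y)\le C .$$
Under $\pi$, the variable $\sqrt n\,\omega_2$ is asymptotically standard Gaussian, because $\pi$ is zonal and $\omega_1\to0$ in probability. So the last claim of Lemma \ref{rev}, applied to $|f|$, gives $|f|_2\le C$. As $v$ is zonal,
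$$\la v,\cN v\ra\le\frac{\|\nabla_\omega v\|_2^2}{n-1}=\|\dot v\|_2^2=\la\dot g,\dot u\ra\le C\|v\|_2^2 .$$
Stationarity of $\la g,Mg\ra/\|g\|_{r'}^2$ under dilations of $x$ gives $\la v,(k\partial_kE)v\ra=\frac\eps r\|v\|_2^2$. Together with \eqref{dil}, this proves
\begin{equation}\label{freq}
\la v,\min(n,\ell+k^2)v\ra\le C\|v\|_2^2 .
\end{equation}

{\bf Step 4: moments.} Write $v=v_1+v_2$, where $v_1$ is the part with $\ell+k^2\le B$. The norm of $M^{1/2}:L^2\to L^r$ is attained at $v$ (among radial functions, in the radial case). So \eqref{freq} gives $\|M^{1/2}v_2\|_r\le CB^{-1/2}\|u\|_r$. On the other hand,
$$|M^{1/2}v_1|\le C_B(1+|y|)^B\|v\|_2\le C_B'(1+|y|)^B\|u\|_r .$$
The set where $u>2|M^{1/2}v_1|$ has $\pi$-measure at most $CB^{-r/2}$. Hence $u/\|u\|_r$ is bounded in probability.

By \eqref{jensen} with $\tilde u=1$ and Lemma \ref{rev}, it follows that $|\log_+u|_q\le Cq$. Thus $\pi(u^c)\le C$. Next, $\int u^2\le\la g,Mg\ra=\int u^r$, so $\pi(\log u)\ge0$ and $\pi(|\log u|)\le C$. Since $u/\|u\|_r$ is bounded in probability, this forces $\|u\|_r\ge c$. The bound on $\pi(u^{-1})$ now follows from the bound on $\pi(1+x^2)$ and H\"older's inequality.

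{\bf Step 5: the limit.} By \eqref{freq}, $u$ converges in $L^2_{\rm loc}$ to some $u_\infty$. By tightness and \eqref{mom}, $\int u^r\to\int u_\infty^{r_\infty}>0$.

We test the equation $\eps^{-1}(1-M)g=\eps^{-1}(g-u)$ with functions $\varphi(x)Y_\ell$, where $\hat\varphi\in C_c^\infty$. The bounds \eqref{mom} allow us to pass to the limit. For $m_\infty=1$ we use here that
\begin{equation}\label{nonlin}
\eps^{-1}|g-u|\le C_\theta(u^{1-\theta}+u^{1+\theta})\qquad(2\eps\le\theta).
\end{equation}
Write $u_\infty=Uf$. Let $\cO$ be the Ornstein--Uhlenbeck operator of the probability measure proportional to $U^{r_\infty}e^{-y^2/2}\,dx\,dy$. Since either $\lambda=1$ or $u$ is radial, the limit equation is
$$f=m_\infty^{-\cO}f^{m_\infty}\quad\text{if }m_\infty>1,\qquad \cO f=f\log f\quad\text{if }m_\infty=1 .$$
By \eqref{upper}, $0<\|f\|_{r_\infty}\le1$. So equality holds in \eqref{NG}, for $f^{m_\infty}$ and for $f$ respectively. Thus $\|f\|_{r_\infty}=1$ and $\log f$ is affine. The condition $\pi(x)=0$ removes the dependence on $x$.
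\end{proof}

We next control the forms of Section 3. For zonal functions we put
\begin{align*}
[G]&=\|(1+H)M^{1/2}G\|_2+\|(1+H)M^{1/2}(e^{-t}G)\|_2,\\
\tn f_q&=|f|_q+\eps^{-1}|(1-\T)f|_q .
\end{align*}
For a multiplier $h$ with $|h|\le C(1+\min(n,\ell+k^2))$ we put
$$\cB_h(G,G')=\sqrt n\,\la e^{-t}\cD G,\,hMG'\ra .$$
This form only pairs degree $\ell+1$ of $G$ with degree $\ell$ of $G'$. By \eqref{shift}, \eqref{H} and the bound on $c_\ell$,
\begin{equation}\label{bil}
|\cB_h(G,G')|\le C[G][G'] .
\end{equation}
This estimate uses only the power $3/2$ of $1+H$. So the frequencies $\ell+k^2>B$ contribute at most $CB^{-1/2}[G][G']$ when $n\ge B$.

\begin{lemma}\label{norm}
Let $u$ be as in Proposition \ref{comp}. Assume that $S\le C$, or else that $u$ is radial and the zonal functions $f,f'$ below have degree at most $2$.

Then $[gf]\le C\tn f_q$ for some fixed $q$. If $f,f'$ are bounded in every norm $\tn\cdot_q$ and converge, and $h$ converges locally uniformly, then $\cB_h(gf,gf')$ converges to the corresponding expression for the limits, with $e^{-t}$ replaced by $1$.
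\end{lemma}

\begin{proof}
Let $p=2$ if $m_\infty=1$, and let $p$ be slightly larger than $r_\infty'$ otherwise. By \eqref{mom} and H\"older's inequality, $\|e^{|t|}gf\|_p\le C|f|_q$ for large $q$.

If $m_\infty>1$, then $(1+H)M^{1/2}$ is uniformly bounded from $L^p$ to $L^2$. In bounded degree this follows from the Hausdorff--Young inequality. If $S\le C$, Stein interpolation between $M^{1/2}:L^{r'}\to L^2$ and the imaginary powers of $M$ bounds $M^{\theta/2}:L^p\to L^2$ for some $\theta\le1-c$. The remaining factor $(1+H)M^{(1-\theta)/2}$ is bounded on $L^2$.

If $m_\infty=1$, let $A=\eps^{-1}(1-M)$, so that $(1+H)M^{1/2}\le C(1+A)$. By \eqref{shift}, $A-e^{-t}Ae^t$ is uniformly bounded on $L^2$. Moreover,
$$A(gf)=\eps^{-1}u\,(1-\T)f+\eps^{-1}(g-u)f .$$
So \eqref{mom} and \eqref{nonlin} give $\|e^{|t|}A(gf)\|_2\le C\tn f_q$. This proves the first claim.

For the second claim, note that $|e^{|t|}gf|^p$ is tight and uniformly integrable. Thus the coefficients of $Y_\ell$ in $gf$ and in $e^{-t}gf$ converge in $L^p(\R)$, and their Fourier transforms converge in $L^2_{\rm loc}$. The high frequencies are uniformly small, as noted after \eqref{bil}.
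\end{proof}

Now let $u$ be a radial ground state. Then $\T$ acts on functions $f(x)Y_\ell$ through compact operators $\T_\ell$, whose kernels are positive and decrease with $\ell$. Let $\psi_\ell>0$ be the top eigenfunction of $\T_\ell$, with $|\psi_\ell|_2=1$, and put $\chi_\ell=\psi_\ell Y_\ell$. Thus $m\T\chi_1=\Lambda\chi_1$. We also put $\chi_*=\partial_xu/u$, so that $m\T\chi_*=\chi_*$.

\begin{lemma}\label{spec}
For $\ell=1,2$ we have $|\psi_\ell-1|_q\to0$ for all $q$, and the eigenvalue of $\psi_\ell$ is $m^{-\lambda\ell+o(1)}$. Also $|\chi_*|_2\le C$.

Assume moreover that $\lambda=1$ and $S\le e^{C\eps}\Sr$. If $f\in L^2(\pi)$ is zonal and orthogonal to $\chi_1$ and $\chi_*$, then
\begin{equation}\label{res}
\tn f_q\le C_q\,\eps^{-1}|(1-m\T)f|_q\qquad(q\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a normalized eigenfunction of $\T_\ell$, $\ell\le2$, with eigenvalue $m^{-\theta}$, where $\theta$ is bounded. Then $|f|\le m^\theta\T|f|$. By Lemma \ref{rev}, $fY_\ell$ is bounded in every norm $\tn\cdot_q$. By Lemma \ref{norm}, $ufY_\ell=m^\theta M(gfY_\ell)$ is precompact in $L^2_{\rm loc}$. So $f$ converges to a normalized function $f_\infty(x)$. Passing to the limit as in Step 5 above, we find $\cO f_\infty=(\lim\theta-\lambda\ell)f_\infty$. Hence $f_\infty$ is a Hermite polynomial of some degree $i$, and $\theta\to i+\lambda\ell$.

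By \eqref{shift}, $\pi(\T_\ell1)\ge m^{-C}$, so this applies to $\psi_\ell$. Positivity forces $i=0$. It also applies to $\chi_*/|\chi_*|_2$, with $i=1$. Since $\pi(x\chi_*)=-1/r$, we get $|\chi_*|_2\le C$.

Let $\lambda=1$. Orthogonal eigenfunctions have orthogonal limits, and $\|\T_\ell\|\le\|\T_2\|$ for $\ell\ge2$. So, for large $n$, the zonal eigenfunctions with eigenvalue at least $m^{-3/2}$ are spanned by $1$, $\chi_*$ and $\chi_1$. This gives $|f|_2\le C\eps^{-1}|(1-m\T)f|_2$ for $f\perp\chi_1,\chi_*$. Lemma \ref{rev} and the identity $1-\T=(1-m\T)+\eps\T$ now give \eqref{res}.
\end{proof}

\section{The Exact Symmetry Threshold}

We can now state and prove the main result. We first express stability as an inequality for $\vartheta$. We then compare a non-radial extremal with a radial ground state, to third order in their distance.

\begin{theorem}\label{main}
For every $\sigma<1/2$ there is $n_0$ with the following property. Let $n\ge n_0$, $0<s\le\sigma n$ and $0<\alpha<s$. Then there is $\gamma^*\in(0,\alpha)$ such that, for $\gamma<\alpha$ and $r$ as in \eqref{adm}, the following statements are equivalent:
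\begin{enumerate}
\item every maximizer of $S$ is radial;
\item some maximizer of $S$ is radial;
\item some (equivalently, every) radial ground state is stable;
\item $\gamma\le\gamma^*$.
\end{enumerate}
Moreover, \eqref{loc} holds as $n\to\infty$, uniformly in $s$ and $\alpha$, with
$$\kappa=\frac8{n^2+4\Pi}\Big(\frac1{\mu_1(\mu_1+s)}+\frac1{\mu_2(\mu_2+s)}\Big)^{-1}.$$
\end{theorem}

\begin{remark}
The restriction $0<\alpha<s$ loses nothing. For the other values of $\alpha$, Theorem \ref{sym} shows that (1)--(3) hold for all $\gamma<\alpha$, in every dimension.
\end{remark}

In the next two statements we work along a sequence satisfying \eqref{seq}. We denote by $u_0$ a radial ground state, and we put
$$g_0=u_0^m,\qquad \vartheta_*=L^2\,\frac{\la U_m^m,-U_m''\ra}{\la U_m^m,U_m\ra}=\frac\tau{n\nu_2}\asymp n .$$

\begin{lemma}\label{crit}
Let $\cA_0[h]=\la e^{-t}g_0\psi_1,\,hu_0\ra$ and $\vartheta_0=-\cA_0[Z^2/\Omega]/\cA_0[1/\Omega]$. Then $\vartheta_0=\vartheta_*+o(n)$. For large $n$, $u_0$ is stable if and only if $\vartheta\le\vartheta_0$.
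\end{lemma}

\begin{proof}
For $\operatorname{Re}\zeta\ge0$ we have $|\Omega|\ge|X|^2\ge\max(n/2,|\zeta|)^2$. So the multipliers $1$, $n^2/\Omega$ and $nZ^2/\Omega$ are admissible in \eqref{bil}, and for them $\cA_0[h]=\cB_h(g_0\chi_1,g_0)$. Lemmas \ref{norm} and \ref{spec} give the first claim, and also $\cA_0[1]\ge c$. Since $Zu_0=-L\chi_*u_0$, we have $\cA_0[Z]=O(\sqrt n)$. Hence $\cA_0[Z+a]>0$ for large $n$.

As in \eqref{swap}, the eigenvalue equation for $\psi_1$ gives
$$\cA_0[Rh]=\frac\Lambda m\la e^{-t}u_0\psi_1,\,hg_0\ra .$$
Hence $\cA_0[mR]=\Lambda\cA_0[1]$ and $\cA_0[RZ]=\Lambda\cA_0[Z]$, so that $\cA_0[Q]=(1-\Lambda)\cA_0[Z+a]$. By \eqref{alg2},
\begin{equation}\label{alg3}
s\,\frac{\zeta^2+\vartheta}\Omega=a(mR-1)-\frac{\tau-\delta}{2\delta}\,Q .
\end{equation}
Therefore
$$s\,\cA_0[1/\Omega]\,(\vartheta-\vartheta_0)=(\Lambda-1)\Big(a\,\cA_0[1]+\frac{\tau-\delta}{2\delta}\cA_0[Z+a]\Big).$$
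Both $\cA_0[1/\Omega]$ and the last factor are positive.
\end{proof}

We write $\Ent(u)=\pi\big(\log(u^r/\int u^r)\big)$, where $\pi$ is the measure attached to $u$.

\begin{proposition}\label{compare}
Assume that $\vartheta=O(n)$ and that $u$ is a non-radial extremal. Then, for large $n$, $u_0$ is unstable and $\Ent(u)>\Ent(u_0)$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Recall that $\lambda=1$. By \eqref{EL} and \eqref{mom}, both $S$ and $\Sr$ are $e^{O(\eps)}$. So Lemmas \ref{rev}, \ref{norm} and \ref{spec} apply in full.

Let $\cB=\cB_h$, with the admissible multiplier
$$h=\frac n\Omega\Big(\frac{2n}{n-1}X\cN-Z^2-\vartheta\Big).$$
Locally uniformly in $(\ell,k)$,
$$h=\frac{n^2}{\Omega(0)}\Big(\ell+\frac{L^2k^2-\vartheta}n\Big)+o(1).$$
By Lemma \ref{ident}, \eqref{alg} and \eqref{alg3},
\begin{equation}\label{zero}
\cB(g,g)=0 .
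\end{equation}
Let $b$ be the number given by Proposition \ref{comp} for $u$.

\medskip

{\bf First case: $b>0$.} We pass to the limit in \eqref{zero}. For the Gaussian measure, $\la e^{m_\infty by},\cN e^{by}\ra=m_\infty b^2\la e^{m_\infty by},e^{by}\ra$. We obtain
$$(\vartheta-\vartheta_*)/n\to m_\infty b^2>0 .$$
By Lemma \ref{crit}, $u_0$ is unstable. By Proposition \ref{comp}, $\Ent(u)-\Ent(u_0)\to r_\infty^2b^2/2>0$.

\medskip

{\bf Second case: $b=0$.} From now on $\pi$, $\T$ and the norms refer to $u_0$, and $\pi_u$ is the measure attached to $u$. We translate $u$ so as to maximize $\int ug_0$. The translation in $x$ tends to zero, since $u$ and $u_0$ both converge to $U$. After it, $z=u/u_0-1$ is orthogonal to $\chi_*$.

\emph{The size of $z$.} Let $l=\log(u/u_0)$ and $\eta=\|l_+\|_{L^2(\pi_u)}+|l_-|_2$. We apply \eqref{jensen} and Lemma \ref{rev} to $u$ and to $u_0$. Since $l\to0$ in probability under both measures, we get $\eta\to0$. Since $\pi\le C\pi_u$ on $\{l>0\}$, we also get $|l|_q\le Cq\eta$. Hence $\pi(e^{j|l|})\le C_j$ for each $j$ and all large $n$, and $|z|_q\le C_q\eta$. Conversely,
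$$\eta^2\le C\pi(|z|\,|l|\,e^{C|l|})\le C\eta|z|_2 .$$
Thus $|z|_2\asymp\eta$.

\emph{Expansion.} For functions, $O(\cdot)$ and $o(\cdot)$ will refer to every norm $|\cdot|_q$, and $O^*(\cdot)$ and $o^*(\cdot)$ to every norm $\tn\cdot_q$. The projections onto a fixed degree commute with $\T$ and are bounded in these norms. Write $(1+z)^m=1+mz+\eps\cR$. Then
$$(1-m\T)z=\eps\T\cR,\qquad \cR=\frac m2z^2+\frac{m(m-2)}6z^3+O(\eta^4).$$
Let $z=\beta\chi_1+f$, with $f\perp\chi_1$. Here $\beta>0$, because $u$ is monotone in $\omega_1$ and not radial. Then
\begin{equation}\label{feq}
(1-m\T)f=\eps\T\big(\cR-\pi(\cR\chi_1)\chi_1\big).
\end{equation}
By \eqref{res}, $f=O^*(\eta^2)$, and so $\beta\asymp\eta$.

By Lemma \ref{spec}, $\chi_1^2=1+\sqrt2\,\chi_2+o(1)$ and $\T\chi_2=m^{-2+o(1)}\chi_2$. Using \eqref{feq} and \eqref{res} again, we get
\begin{equation}\label{second}
\cR=\frac m2\beta^2(1+\sqrt2\,\chi_2)+o(\beta^2),\qquad f=\beta^2\Big(\frac{\chi_2}{\sqrt2}-\frac m2\Big)+o^*(\beta^2).
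\end{equation}

We need one more order in degree one. The function $\chi_1^2$ has no component of degree one. Up to $o(\beta^3)$, the cubic terms of $\cR$ equal $\beta^3$ times a polynomial in $y$ with bounded coefficients that do not depend on $x$. So the degree one part of $\cR$ is a scalar multiple of $\chi_1$, of size $O(\beta^3)$, plus $o(\beta^3)$. By \eqref{feq} and \eqref{res}, the degree one part of $f$ is $o^*(\beta^3)$.

Since $\tn{\eps\varphi}_q\le C|\varphi|_q$ for every $\varphi$, we conclude that
\begin{equation}\label{exp}
g/g_0=1+mz+\eps\cR=a_0+a_1\beta\chi_1+a_2\beta^2\chi_2+\mathcal E .
\end{equation}
Here $a_0\to1$, $a_1\to m_\infty$ and $a_2\to m_\infty^2/\sqrt2$ are scalars, $\mathcal E=o^*(\beta^2)$, and the degree one part of $\mathcal E$ is $o^*(\beta^3)$.

\emph{Instability.} We insert \eqref{exp} in \eqref{zero}. Since $\cB$ only pairs degree $\ell+1$ with degree $\ell$, \eqref{bil} and Lemma \ref{norm} give
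$$0=a_0a_1\beta\,\cB(g_0\chi_1,g_0)+a_1a_2\beta^3\,\cB(g_0\chi_2,g_0\chi_1)+o(\beta^3).$$
Suppose that $u_0$ is stable along a subsequence. By Lemma \ref{crit},
$$\cB(g_0\chi_1,g_0)=n\,\cA_0[1/\Omega]\,(\vartheta_0-\vartheta)\ge0 .$$
On the other hand, $\cB(g_0\chi_2,g_0\chi_1)$ converges to a positive multiple of $1+\lim(\vartheta_*-\vartheta)/n\ge1$. This is a contradiction.

\emph{Entropy.} Let $\rho=d\pi_u/d\pi=(1+z)^r/\pi((1+z)^r)$. Then
$$\Ent(u)-\Ent(u_0)=\pi(\rho\log\rho)+r\,\pi\big((\bar\rho-1)\log u_0\big).$$
The first term is $\frac12r^2\beta^2+o(\beta^2)$. By \eqref{second}, the spherical mean of $(1+z)^r=1+rz+\frac{rm}2z^2+O(\beta^3)$ is $1+o(\beta^2)$. So the second term is $o(\beta^2)$, by \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{crit} and Proposition \ref{compare} hold along arbitrary sequences. So there are $B$ and $n_0$, depending only on $\sigma$, such that for $n\ge n_0$:
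\begin{itemize}
\item if $\vartheta\ge Bn$, every radial ground state is unstable;
\item if $0<\vartheta<Bn$, the conclusions of Proposition \ref{compare} hold for every non-radial extremal and every radial ground state.
\end{itemize}
If $\vartheta\le0$, all maximizers are radial by Theorem \ref{sym}. In all three cases, the existence of one stable radial ground state implies (1). Since maximizers exist, (1) implies (2). If (2) holds, then $S=\Sr$, so every radial ground state is a maximizer and is stable. Thus (1), (2) and (3) are all equivalent to $S=\Sr$.

Now fix $n,s,\alpha$. Then $K$ is fixed, and $\vartheta$ increases with $r$ and tends to infinity as $\gamma\uparrow\alpha$. For a fixed normalization of the measure, $\log S$ and $\log\Sr$ are convex functions of $1/r$, so they are locally Lipschitz. Note that $\partial_r\log\|u\|_r=\Ent(u)/r^2$ for fixed $u$. Hence, wherever both functions are differentiable,
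$$\frac d{dr}\log\frac S\Sr=\frac{\Ent(u)-\Ent(u_0)}{r^2}$$
for any extremal $u$ and any radial ground state $u_0$. Neither side depends on the normalization.

So $\log(S/\Sr)$ vanishes for $\vartheta\le0$ and is positive for $\vartheta\ge Bn$. In between, its derivative is positive almost everywhere on the set where it is positive. Its zero set is therefore an interval $\{\gamma\le\gamma^*\}$ with $\gamma^*<\alpha$. Since $4s\Pi/(n^2+4\Pi)<\alpha$, Theorem \ref{sym} shows that $\gamma^*>0$.

Finally, we apply Lemma \ref{crit} at $\gamma^*$ and just above it. This gives $\vartheta=\vartheta_*+o(n)$ at $\gamma=\gamma^*$. There $\tau/s=(1+o(1))\,n^2/(n^2+4\Pi)$, so \eqref{L} gives $4\vartheta=(\kappa+o(1))n$. As $\delta=4s\Pi/(n^2+4\Pi+4\vartheta)$, this is \eqref{loc}.
\end{proof}

\end{document}
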